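\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Lab}{\mathbf{Lab}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GYNI}{\mathrm{GYNI}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sy}[2]{\langle #1;#2\rangle}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}
\title{Guess Your Neighbour's Input Revisited:\\ A Convergent Hierarchy for Indefinite Causal Order}
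\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Guess Your Neighbour's Input Revisited}
\institute{}
\maketitle

\begin{abstract}
We give a convergent hierarchy of semidefinite programs for the correlations of
process matrices with any number of parties, each having two settings and two
outcomes. Every point of its $n$-th level becomes a genuine quantum correlation,
in local dimension $O(n)$, once each outcome is flipped with probability
$O(1/n^2)$. Hence, for a fixed number of parties, the Tsirelson bound of every
binary causal game can be computed to precision $\varepsilon$ in time polynomial
in $1/\varepsilon$. For the Guess Your Neighbour's Input game, whose best known
strategy scores about $0.6219$, we lower the upper bound from $0.7592$ to
$0.655$ by an exact certificate. The proofs treat processes as elements of a
polar set over formal Kraus operators, and transport them along maps that
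preserve normalisation.
\keywords{Indefinite Causal Order, Tsirelson Bounds, Semidefinite Hierarchies, Gluing and Orthogonality}
\end{abstract}

\section{Introduction}

Process matrices were introduced by Oreshkov, Costa and Brukner \cite{ocb} to
describe laboratories that obey quantum theory locally, with no assumption on
their causal order. They can violate \emph{causal inequalities}, which are the
analogues of Bell inequalities for causal order. Branciard et al.\
\cite{simplest} later worked out the smallest scenario, in which two parties
have two settings and two outcomes each. Its causal polytope has two families of
nontrivial facets, given by the game \emph{Guess Your Neighbour's Input} (GYNI)
\cite{gyni} and by a lazy variant of it.

The obvious question is how large the violations can be. The dimension of the
local systems is not limited, so a numerical search only gives lower bounds. Liu
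and Chiribella \cite{lc} solved the problem for \emph{single-trigger}
inequalities, which include the lazy variant. For GYNI they obtained the upper
bound $0.7592$ and asked whether large systems approach it. Boghiu and Simonov
\cite{bs} searched up to local dimension $8$ and reached about $0.6219$. They
left two problems open: whether $0.7592$ is tight, and whether process matrices
admit a convergent hierarchy of relaxations, as Bell correlations do \cite{npa}.

We answer the first question negatively, and the second positively for all
scenarios with binary settings and outcomes. Our approach shares two ideas with the model of
linear logic of Li and Zamdzhiev \cite{lz}.
(1) Normalisation is a \emph{polarity}: the valid duals of a set $S$ are the
functionals equal to $1$ on $S$, and a map that preserves such sets carries
valid duals backwards. (2) Higher-order maps can be studied on \emph{pure}
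operators, where complete positivity has no meaning, but where there is a
multiplication and a Heisenberg-picture unit. Together they allow us to replace
a laboratory of unknown dimension by a \emph{formal} one. Its Kraus operators
are polynomials in the party's observables, and the product $K^*K'$ alone
decides what is normalised.

We recall process matrices and polar sets in \secref{sec:background}. In
\secref{sec:labs} we define laboratories and their morphisms, and show that
processes pull back along morphisms. The formal laboratories of
\secref{sec:formal} map into every physical one, so their processes give outer
approximations. In \secref{sec:convergence} we construct a morphism in the
opposite direction, from one fixed physical laboratory to a formal one. This
proves convergence with an explicit rate (Theorem~\ref{thm:main}). Finally, in
\secref{sec:gyni} we use the third level to bound the value of GYNI by $0.655$
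(Theorem~\ref{thm:gyni}). The longer proofs are in the appendices.

\section{Background on Process Matrices and Polar Sets}
\label{sec:background}

All Hilbert spaces are finite-dimensional. We write $L(H,H')$ for the linear
operators from $H$ to $H'$, and $L(H)$ for $L(H,H)$. Settings and outcomes take
the values $\pm1$, often abbreviated to $\pm$.

\subsection{Process Matrices and their Correlations}

A party has an input space $H_I$ and an output space $H_O$. The Choi matrix of a
linear map $\MM \colon L(H_I) \to L(H_O)$ is
$J(\MM) = \sum_{i,j} \ket i\bra j \otimes \MM(\ket i\bra j)$. A \emph{channel}
is a completely positive trace-preserving map. A \emph{binary family of
instruments} consists of completely positive maps $\MM_{a|x}$, for
$a,x \in \{\pm\}$, such that $\MM_{+|x} + \MM_{-|x}$ is a channel for each $x$.

\begin{definition}[{Process Matrix \cite{ocb,witness}}]
An $N$-partite \emph{process matrix} is a positive semidefinite operator $W$ on
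$\bigotimes_{k=1}^N (H_I^k \otimes H_O^k)$ such that
$\tr[W \bigotimes_k J(\MM^k)] = 1$ for all channels $\MM^1,\dots,\MM^N$.
\end{definition}

A process matrix and a binary family of instruments for each party determine the
\emph{correlation}
\[
  p(\vec a \,|\, \vec x) = \tr\Big[W \bigotimes\nolimits_k J(\MM^k_{a_k|x_k})\Big].
\]
We fix $N$ and write $\QQ$ for the set of all such correlations, in all finite
dimensions.

\subsection{Causal Games}

A \emph{binary game} is a family of weights $w(\vec a,\vec x) \geq 0$ with
$\sum_{\vec x} \max_{\vec a} w(\vec a,\vec x) \leq 1$. The score of a
correlation is $w(p) = \sum_{\vec a,\vec x} w(\vec a,\vec x)\, p(\vec a\,|\,\vec x)$,
and the \emph{Tsirelson bound} of the game is $\omega = \sup_{p \in \QQ} w(p)$.
Every linear functional on correlations is the score of a game, up to a shift
and a positive factor.

\begin{example}
In GYNI, Alice receives $x$ and answers $a$, while Bob receives $y$ and answers
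$b$. The settings are uniform and the parties win if $a = y$ and $b = x$. Causal
strategies score at most $1/2$ \cite{simplest}. We write $\omega_{\GYNI}$ for
the Tsirelson bound.
\end{example}

\subsection{Polar Sets}

The \emph{polar} of a subset $S$ of a vector space $V$ is
\[
  S^\circ = \{ f \in V^* \mid f(s) = 1 \text{ for all } s \in S \}.
\]
For $S \subseteq V$ and $S' \subseteq V'$ we put
$S \otimes S' = \{ s \otimes s' \mid s \in S,\ s' \in S'\}$. This is the polarity
of \cite{lz}, with the restriction to unit balls dropped. It is an instance of
the orthogonalities of Hyland and Schalk \cite{hs}, which Kissinger and Uijlen
\cite{ku} applied to higher-order causal structure.

\section{Laboratories and their Processes}
\label{sec:labs}

A process matrix is positive as a form on Kraus operators and is normalised on
trace-preserving maps. We keep only these two pieces of structure. We write
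$\overline{\KK}$ for the conjugate of a vector space $\KK$.

\begin{definition}[Laboratory]
A \emph{laboratory} $\LL$ consists of a finite family $(\KK_x)_x$ of
finite-dimensional complex vector spaces and a subset $S_{\LL}$ of
\[
  V_{\LL} = \bigoplus\nolimits_x \overline{\KK_x} \otimes \KK_x ,
\]
whose elements are called \emph{normalised}. We write $[K,K']_x$ for the
elementary tensors of the summand $x$. This symbol is antilinear in $K$ and
linear in $K'$.
\end{definition}

\begin{definition}[Process]
\label{def:process}
A \emph{process} on laboratories $\LL_1,\dots,\LL_N$ is a linear functional
$\Gamma$ on $\bigotimes_k V_{\LL_k}$ such that:
\begin{enumerate}
\item[(P)] for each $\vec x$, the sesquilinear form on $\bigotimes_k \KK^k_{x_k}$
given by
\[
  \Big(\bigotimes\nolimits_k K_k,\ \bigotimes\nolimits_k K'_k\Big) \mapsto
  \Gamma\Big(\bigotimes\nolimits_k [K_k,K'_k]_{x_k}\Big)
\]
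is positive semidefinite;
\item[(N)] $\Gamma \in (S_{\LL_1} \otimes \dots \otimes S_{\LL_N})^\circ$.
\end{enumerate}
\end{definition}

\begin{example}
\label{ex:physical}
The \emph{physical laboratory} $\Lab(H_I,H_O)$ has the single space
$\KK = L(H_I,H_O)$. We identify $[K,K']$ with the map $\rho \mapsto K'\rho K^*$.
This identifies $V_{\LL}$ with the space of all linear maps
$L(H_I) \to L(H_O)$. The normalised elements are the trace-preserving maps,
whether or not they are positive. Thus $\sum_j [K_j,K'_j]$ is normalised iff
$\sum_j K_j^*K'_j = 1$.
\end{example}

\begin{proposition}
\label{prop:physical}
The processes on physical laboratories are exactly the functionals
$\bigotimes_k \MM^k \mapsto \tr[W \bigotimes_k J(\MM^k)]$, where $W$ is a
process matrix.
\end{proposition}

\begin{definition}[Morphism]
\label{def:morphism}
A \emph{morphism} $\theta \colon \LL \to \LL'$ is a linear map
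$V_{\LL} \to V_{\LL'}$ with $\theta[S_{\LL}] \subseteq S_{\LL'}$ and with the
following property. For each $x$ there are finitely many linear maps
$T_j \colon \KK_x \to \KK'_{x_j}$ such that
$\theta([K,K']_x) = \sum_j [T_jK, T_jK']_{x_j}$ for all $K,K' \in \KK_x$.
\end{definition}

The next proposition is the only general fact about laboratories that we need.
We will apply it once in each direction.

\begin{proposition}
\label{prop:pullback}
Let $\theta_k \colon \LL_k \to \LL'_k$ be morphisms and let $\Gamma$ be a
process on $\LL'_1,\dots,\LL'_N$. Then
$\Gamma \circ (\theta_1 \otimes \dots \otimes \theta_N)$ is a process on
$\LL_1,\dots,\LL_N$.
\end{proposition}
\begin{proof}
Condition (N) holds because each $\theta_k$ preserves normalised elements. Each
form in (P) is a finite sum of forms of $\Gamma$, composed in both arguments
with a linear map $T^1_{j_1} \otimes \dots \otimes T^N_{j_N}$. It is therefore
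positive semidefinite. \qed
\end{proof}

\section{Formal Laboratories and Outer Approximations}
\label{sec:formal}

Two projective measurements with outcomes $\pm1$ amount to a unitary
representation of the infinite dihedral group
\[
  D = \langle s_+, s_- \mid s_+^2 = s_-^2 = 1 \rangle .
\]
We write $\CC D$ for its group algebra, with involution $g^* = g^{-1}$. Let
$D_n$ be the set of the $2n+1$ words of length at most $n$, and let $\CC D_n$ be
its span. The formal measurement operators are the projections
$E_{a|x} = (1 + a s_x)/2$.

\begin{definition}[Formal Laboratory]
For $n \geq 1$, the laboratory $\FF_n$ has the two spaces
$\KK_+ = \KK_- = \CC D_n$. The \emph{effect} of an element of $V_{\FF_n}$ is its
image under the linear map
\[
  e \colon V_{\FF_n} \to \CC D, \qquad e([K,K']_x) = K^*K' .
\]
An element is normalised if its effect is $1$.
\end{definition}

The index $x$ records the party's setting, and the effect forgets it. This is
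what links the different settings to each other.

\begin{definition}
The \emph{$n$-th level} $\RR_n$ is the set of all families
\begin{equation}
\label{eq:formal-corr}
  p(\vec a\,|\,\vec x) = \Gamma\Big(\bigotimes\nolimits_k [E_{a_k|x_k},E_{a_k|x_k}]_{x_k}\Big),
\end{equation}
where $\Gamma$ is a process on $N$ copies of $\FF_n$.
\end{definition}

By (P) and (N), each such $p$ is a conditional probability distribution. In
coordinates, $\Gamma$ is a list of $2^N$ positive semidefinite matrices, indexed
by $(D_n)^N$ and subject to linear equations. Optimising a score over $\RR_n$ is
therefore a semidefinite program. Each $[g,g]_x$ is normalised, so the matrices
have unit diagonal and $\RR_n$ is compact. Restricting $\Gamma$ shows that
$\RR_{n+1} \subseteq \RR_n$.

\begin{proposition}
\label{prop:dilation}
For every binary family of instruments $(\MM_{a|x})$ and every $n \geq 1$, there
is a morphism $\varphi \colon \FF_n \to \Lab(H_I,H_O)$ such that
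$\varphi([E_{a|x},E_{a|x}]_x) = \MM_{a|x}$ for all $a$ and $x$.
\end{proposition}

\begin{corollary}
\label{cor:sound}
We have $\QQ \subseteq \RR_n$ for every $n \geq 1$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:physical}, a process matrix is a process. Pull it back
along the morphisms of Proposition~\ref{prop:dilation}, using
Proposition~\ref{prop:pullback}. \qed
\end{proof}

\section{Universal Instruments and Convergence}
\label{sec:convergence}

We now turn a formal process into a physical one. The Cayley graph of $D$ is a
line, and we use a segment of it as the party's input system.

Let $n$ be odd and consider the path with vertices $0,1,\dots,n+1$. Give the
edge $\{j,j+1\}$ the colour $(-1)^j$. Let $t_x$ be the permutation that
exchanges the two ends of every edge of colour $x$. The only fixed point of
$t_+$ is $n+1$, and the only fixed point of $t_-$ is $0$. Let $\Lambda_x$ be the
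permutation matrix of $t_x$ on $\CC^{n+2}$.

\begin{definition}[Universal Instruments]
For odd $n$, the \emph{universal instruments} have input space $\CC^{n+2}$ and
output space $\CC^{n+2} \otimes \CC^2$. They are given by
\[
  \mathcal U_{a|x}(\rho) = \Pi_{a|x}\,\rho\,\Pi_{a|x} \otimes \ket x\bra x,
  \qquad \Pi_{a|x} = (1 + a\Lambda_x)/2 .
\]
We write $\QQ_n \subseteq \QQ$ for the set of correlations obtained from an
arbitrary process matrix when all parties use these instruments.
\end{definition}

The instruments are fixed, so optimising over $\QQ_n$ is also a semidefinite
program. From now on we put
\[
  \eta_n = \sin^2\frac{\pi}{2(n+1)} \leq \frac{\pi^2}{4(n+1)^2}.
\]

\begin{proposition}
\label{prop:rounding}
For odd $n$, there is a morphism
$\theta \colon \Lab(\CC^{n+2},\CC^{n+2} \otimes \CC^2) \to \FF_n$ such that, for
all $a$ and $x$,
\[
  \theta(\mathcal U_{a|x}) = (1-\eta_n)\,[E_{a|x},E_{a|x}]_x + \eta_n\,[E_{-a|x},E_{-a|x}]_x .
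\]
\end{proposition}

The two morphisms are compared in Table~\ref{tab:directions}. The second is
exact, except that the reported outcome is sometimes wrong. Let $\NN_\eta(p)$ be
the correlation obtained from $p$ by flipping each party's outcome independently
with probability $\eta$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Proposition~\ref{prop:dilation} & Proposition~\ref{prop:rounding} \\
\hline
Morphism & formal $\to$ physical & physical $\to$ formal \\
\hline
Instruments & arbitrary & universal \\
\hline
Outcomes & preserved & flipped with probability $\eta_n$ \\
\hline
Consequence & $\QQ \subseteq \RR_n$ & $\NN_{\eta_n}[\RR_n] \subseteq \QQ_n$ \\
\hline
\end{tabular}
\medskip
\caption{The two comparisons between formal and physical laboratories.}
\label{tab:directions}
\end{table}

\begin{theorem}
\label{thm:main}
For every number of parties $N$ and every odd $n$,
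\[
  \NN_{\eta_n}[\RR_n] \subseteq \QQ_n \subseteq \QQ \subseteq \RR_n .
\]
Consequently $\bigcap_n \RR_n$ is the closure of $\QQ$. Moreover, for a binary
game $w$, let $\omega_n^-$ and $\omega_n^+$ be its maximal scores over $\QQ_n$
and $\RR_n$. Then
\[
  (1-\eta_n)^N\,\omega_n^+ \leq \omega_n^- \leq \omega \leq \omega_n^+,
  \qquad
  \omega_n^+ - \omega_n^- \leq \frac{\pi^2 N}{4(n+1)^2}.
\]
\end{theorem}
\begin{proof}
Let $p \in \RR_n$ be given by $\Gamma$. By Propositions~\ref{prop:pullback}
and~\ref{prop:physical}, the functional $\Gamma \circ \theta^{\otimes N}$ comes
from a process matrix. By Proposition~\ref{prop:rounding}, its correlation on
the universal instruments is $\NN_{\eta_n}(p)$. This proves the first inclusion.
The second holds by definition and the third is Corollary~\ref{cor:sound}.

Each $\RR_n$ is closed, so their intersection contains the closure of $\QQ$.
Conversely, a point $p$ of the intersection is the limit of the points
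$\NN_{\eta_n}(p) \in \QQ$.

The weights are nonnegative, and no outcome is flipped with probability
$(1-\eta_n)^N$. Hence $w(\NN_{\eta_n}(p)) \geq (1-\eta_n)^N w(p)$, which gives
the chain of inequalities. The last bound follows from $\omega_n^+ \leq 1$ and
$(1-\eta_n)^N \geq 1 - N\eta_n$. \qed
\end{proof}

\begin{corollary}
\label{cor:algorithm}
Let $0 < \varepsilon < 1$.
\begin{enumerate}
\item Every binary game has a strategy that scores at least
$\omega - \varepsilon$ in local dimension $O(\sqrt{N/\varepsilon})$. Its
instruments do not depend on the game.
\item For fixed $N$, the Tsirelson bound of a binary game with rational weights
can be computed to precision $\varepsilon$ in time polynomial in $1/\varepsilon$
and in the bit length of the weights.
\end{enumerate}
\end{corollary}

\section{Revisiting Guess Your Neighbour's Input}
\label{sec:gyni}

Theorem~\ref{thm:main} shows that $\omega_{\GYNI}$ is the limit of two explicit
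sequences of semidefinite programs, one from each side. We now show that a small
part of the third level already improves on the bound of \cite{lc}.

Throughout this section $\Gamma$ is a process on two copies of $\FF_3$, and $p$
is its correlation \eqref{eq:formal-corr}. For a setting $x$ we use the words
\[
  w^x_0 = 1, \qquad w^x_1 = s_{-x}, \qquad w^x_2 = s_{-x}s_x ,
\]
and the formal Kraus operators $K^x_{a,i} = E_{a|x}w^x_i \in \CC D_3$. We
sort the outcomes by the signs $\lambda = ay$ and $\mu = bx$, which say whether
each guess is right. Let
\[
  I = \{00,\ 01,\ 10,\ 11,\ 20,\ 02\}.
\]
For $\lambda,\mu \in \{\pm\}$, define a matrix $G_{\lambda\mu}$, with rows
$il \in I$ and columns $km \in I$, by
\begin{equation}
\label{eq:G}
  G_{\lambda\mu}[il,km] = \frac14 \sum_{x,y} y^{i+k}x^{l+m}\,
  \Gamma\big([K^x_{\lambda y,i},K^x_{\lambda y,k}]_x \otimes [K^y_{\mu x,l},K^y_{\mu x,m}]_y\big).
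\end{equation}
Each summand is a Gram matrix for (P), conjugated by a diagonal matrix of signs.
Hence $G_{\lambda\mu}$ is positive semidefinite. The entry $G_{++}[00,00]$ is
the GYNI score of $p$.

Condition (N) gives linear relations between these matrices. To state them, we
define for $r \in \{0,1\}$ and $i,k \in \{0,1,2\}$ the \emph{symbol}
$\sy{r}{ik}$. It is the pair of elements
\[
  \sy{r}{ik}_x = \sum_a a^r\,[K^x_{a,i},K^x_{a,k}]_x \qquad (x = \pm),
\]
and its \emph{parity} is $r+i+k$ modulo $2$. The effect of $\sy{r}{ik}_x$ is
$(w^x_i)^*s_x^r\,w^x_k$. So the effect of a linear combination $\alpha$ of
symbols has the form $e(\alpha_x) = f(s_x,s_{-x})$, for a noncommutative
polynomial $f$ that does not depend on $x$. For $\delta \in \{0,1\}$, we call
$\alpha$ \emph{$\delta$-null} if
\[
  f(s_+,s_-) + (-1)^\delta f(s_-,s_+) = 0 \quad\text{in } \CC D .
\]
Finally, for $il,km \in I$ we put
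\begin{equation}
\label{eq:L}
  \mathcal L\big(\sy{r}{ik} \otimes \sy{r'}{lm}\big)
  = \sum_{\lambda,\mu} \lambda^r\mu^{r'}\,G_{\lambda\mu}[il,km],
\end{equation}
and we extend $\mathcal L$ linearly to the span of these products.

\begin{proposition}
\label{prop:relations}
Let $\alpha$ and $\beta$ be linear combinations of symbols of parity $\epsilon$
and $\delta$, respectively, such that $\mathcal L(\alpha \otimes \beta)$ is
defined. If $\alpha$ is $\delta$-null and $\beta$ is $\epsilon$-null, then
$\mathcal L(\alpha \otimes \beta) = 0$. Moreover,
$\mathcal L(\sy{0}{ii} \otimes \sy{0}{ll}) = 1$ for all $il \in I$.
\end{proposition}

Appendix~\ref{app:gyni} combines these relations into the following identity.

\begin{proposition}
\label{prop:certificate}
There are integer symmetric matrices $Z_{\lambda\mu}$, indexed by $I$ and
independent of $\Gamma$, such that
\[
  \sum_{\lambda,\mu}\ \sum_{u,v \in I} Z_{\lambda\mu}[u,v]\,G_{\lambda\mu}[u,v] = 655 .
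\]
They are positive semidefinite, and $Z_{++}$ remains so after $1000$ is
subtracted from its entry $[00,00]$.
\end{proposition}

\begin{theorem}
\label{thm:gyni}
We have $\omega_{\GYNI} \leq 131/200 = 0.655$.
\end{theorem}
\begin{proof}
The entrywise pairing of two positive semidefinite matrices is nonnegative.
Proposition~\ref{prop:certificate} therefore gives
$1000\,G_{++}[00,00] \leq 655$. So every point of $\RR_3$ scores at most
$0.655$, and Corollary~\ref{cor:sound} applies. \qed
\end{proof}

In particular, the value $0.7592$ cannot be approached in any dimension. The
interval above the numerical lower bound of \cite{bs} shrinks from about $0.137$
to about $0.033$.

\section{Discussion and Future Work}

We constructed a hierarchy that converges to the closure of the set of binary
process-matrix correlations, together with matching inner approximations, and we
used it to improve the bound for GYNI. The closest earlier work is that of Liu
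and Chiribella \cite{lc}. Their canonical strategy also performs a projective
measurement and appends the setting to the output. It is exactly optimal when
only one setting per party has a relevant outcome, for any number of outcomes.
They bound other games by splitting them into such pieces, and
Theorem~\ref{thm:gyni} shows that this loses information. Our formal Kraus
operators keep products of both observables. Before \cite{lc}, Kunjwal and
Oreshkov \cite{ko} had shown that GYNI cannot be won with certainty. Our bound
is also below the value $2/3$ reported for higher-order boxworld processes in
\cite{boxworld}, so GYNI separates those processes from quantum ones.

Several ingredients are borrowed. Moment matrices indexed by words come from the
hierarchy of Navascu\'es, Pironio and Ac\'in \cite{npa}. The language of polar sets
comes from \cite{lz}, which also uses pure operators, although positivity is derived there
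and has to be imposed here. The morphism of Proposition~\ref{prop:rounding}
adapts the standard way of factoring representations of an amenable group
through matrix algebras, by means of almost invariant vectors \cite{bo}. Its
sine profile is familiar from optimal phase estimation \cite{bw}, and a
quadratic rate is also obtained by kernel methods in commutative polynomial
optimisation \cite{ff}. For Bell correlations with binary settings and outcomes,
qubits and shared randomness suffice \cite{masanes}. That reduction discards the
state left after the measurement, whereas a process matrix can use it. This is
why we need a morphism of whole laboratories.

We have not determined $\omega_{\GYNI}$. Our certificate was chosen to be small
enough to check in integer arithmetic, and we do not claim that it is optimal at
its level. We have not solved the higher levels numerically. By
Theorem~\ref{thm:main}, doing so would locate the value to any prescribed
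precision. It also remains open whether the supremum is attained in finite
dimension, and whether the rate $1/n^2$ can be improved. Finally, our
convergence proof is specific to two settings and two outcomes. With more of
either, the group that replaces $D$ is not amenable, and we make no claim about
convergence in that case.

\newpage
\appendix

\section{Proofs related to physical laboratories}
\label{app:physical}

\begin{proof}[of Proposition~\ref{prop:physical}]
Put $\ket{K}\!\rangle = \sum_i \ket i \otimes K\ket i$. The Choi matrix of
$\rho \mapsto K'\rho K^*$ is $\ket{K'}\!\rangle\langle\!\bra{K}$. These matrices
give an isomorphism from $\overline{\KK} \otimes \KK$ onto
$L(H_I \otimes H_O)$, which justifies the identification in
Example~\ref{ex:physical}. Every linear functional $\Gamma$ therefore has the
stated form, for a unique operator $W$. The form in (P) is
$(K,K') \mapsto \langle\!\bra{K}W\ket{K'}\!\rangle$, so (P) holds iff
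$W \geq 0$.

Condition (N) clearly implies normalisation on channels. For the converse, by
multilinearity it suffices to show that every trace-preserving map $\MM$ is a
complex affine combination of channels. Write $\MM = \MM_1 + i\MM_2$, where
$J(\MM_1)$ and $J(\MM_2)$ are Hermitian. Then $\MM_1$ preserves the trace and
$\tr \circ \MM_2 = 0$. Let $\Omega$ be the completely depolarising channel,
whose Choi matrix is positive definite. For small $t > 0$, the maps
$\mathcal C_1 = \Omega + t(\MM_1 - \Omega)$ and
$\mathcal C_2 = \Omega + t\MM_2$ are channels, and
\[
  \MM = \Omega + \tfrac1t(\mathcal C_1 - \Omega) + \tfrac it(\mathcal C_2 - \Omega).
\]
The coefficients sum to $1$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:dilation}]
Choose Kraus operators $M_{a,j|x}$, $1 \leq j \leq r$, for the maps
$\MM_{a|x}$. Padding with zeros, we may use the same $r$ throughout. Let
$H = H_O \otimes \CC^r \otimes \CC^2$, where $\CC^2$ has the basis $\ket\pm$.
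The operators
\[
  Y_x = \sum_{j,a} M_{a,j|x} \otimes \ket j \otimes \ket a \ \colon H_I \to H
\]
are isometries. Since $H$ is finite-dimensional, there are unitaries $U_x$ on
$H$ with $U_xY_+ = Y_x$. Let $z = \sum_a a\ket a\bra a$. The self-adjoint
unitaries
\[
  \pi(s_x) = U_x^*\,(1 \otimes 1 \otimes z)\,U_x
\]
define a $*$-representation $\pi$ of $\CC D$ on $H$. For $K \in \CC D_n$ put
\[
  T^x_{j,b}K = (1 \otimes \bra j \otimes \bra b)\,U_x\,\pi(K)\,Y_+ \ \in L(H_I,H_O),
\]
and define $\varphi([K,K']_x) = \sum_{j,b} [T^x_{j,b}K,\,T^x_{j,b}K']$. This map
has the form required by Definition~\ref{def:morphism}. We have
\[
  \sum_{j,b} (T^x_{j,b}K)^*\,T^x_{j,b}K' = Y_+^*\,\pi(K^*K')\,Y_+ .
\]
By linearity, $\tr \varphi(\alpha)(\rho) = \tr[Y_+^*\,\pi(e(\alpha))\,Y_+\rho]$
for every $\alpha \in V_{\FF_n}$. So $\varphi(\alpha)$ preserves the trace
whenever $e(\alpha) = 1$, and $\varphi$ is a morphism. Finally,
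$U_x\,\pi(E_{a|x})\,Y_+ = (1 \otimes 1 \otimes \ket a\bra a)\,Y_x$. Hence
$T^x_{j,b}E_{a|x} = \delta_{ab}M_{a,j|x}$, and
$\varphi([E_{a|x},E_{a|x}]_x) = \MM_{a|x}$. \qed
\end{proof}

\section{Proofs related to convergence}
\label{app:convergence}

We keep the notation of \secref{sec:convergence}, with $n$ odd. Define a real
vector $f \in \CC^{n+2}$ by
\[
  f_j = \sqrt{\frac{2}{n+1}}\ \sin\frac{\pi j}{n+1} \qquad (0 \leq j \leq n+1).
\]
It has norm $1$, and $f_0 = f_{n+1} = 0$.

\begin{lemma}
\label{lem:overlap}
For both values of $x$, we have $\sum_j f_jf_{t_x(j)} = 1 - 2\eta_n$.
\end{lemma}
\begin{proof}
Call the sum $c_x$. Since $f$ vanishes at the fixed point of $t_x$, the number
$c_x$ is twice the sum of $f_jf_{j+1}$ over the edges of colour $x$. Hence
\[
  c_+ + c_- = \sum_{j=1}^n f_j(f_{j-1} + f_{j+1}) = 2\cos\frac{\pi}{n+1}.
\]
The reflection $j \mapsto n+1-j$ preserves $f$. It sends the edge $\{j,j+1\}$ to
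the edge $\{n-j,n-j+1\}$, which has the other colour because $n$ is odd. Thus
$c_+ = c_- = \cos\frac{\pi}{n+1} = 1 - 2\eta_n$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:rounding}]
Label the vertices by elements of $D$, setting $\gamma_0 = 1$ and
$\gamma_{j+1} = \gamma_j s_x$, where $x = (-1)^j$. The word
$\gamma_i^{-1}\gamma_j$ has length $|i-j|$. Since $s_x^2 = 1$, we also have
\begin{equation}
\label{eq:edge}
  \gamma_i^{-1}\gamma_{t_x(i)} = s_x \quad\text{whenever } t_x(i) \neq i .
\end{equation}
For an operator $K \colon \CC^{n+2} \to \CC^{n+2} \otimes \CC^2$, a vertex $i$
and a setting $x$, put
\[
  T_{i,x}K = \sum_{j=0}^{n+1} \bra{i,x}K\ket j\ f_j\ \gamma_i^{-1}\gamma_j .
\]
Only the terms with $1 \leq j \leq n$ are nonzero, and for these
$|i-j| \leq n$. So $T_{i,x}K \in \CC D_n$. Define
\[
  \theta([K,K']) = \sum_{i,x} [T_{i,x}K,\,T_{i,x}K']_x .
\]
This map has the form required by Definition~\ref{def:morphism}.

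\emph{Normalisation.} When we take the effect, the factors $\gamma_i$ cancel and
the sum over $(i,x)$ resolves the identity:
\[
  e\big(\theta([K,K'])\big) = \sum_{j,k} f_jf_k\,\bra j K^*K'\ket k\ \gamma_j^{-1}\gamma_k .
\]
A normalised element is a sum $\sum_l [K_l,K'_l]$ with $\sum_l K_l^*K'_l = 1$.
Its image therefore has effect $\sum_j f_j^2 = 1$. So $\theta$ is a morphism.

\emph{The instruments.} We have $\mathcal U_{a|x} = [K,K]$ for
$K = \Pi_{a|x} \otimes \ket x$. Then $T_{i,-x}K = 0$, and
\[
  T_{i,x}K = \tfrac12\big(f_i + a f_{t_x(i)}\,\gamma_i^{-1}\gamma_{t_x(i)}\big)
           = \tfrac12\big(f_i + a f_{t_x(i)}\,s_x\big).
\]
The last equality is \eqref{eq:edge} if $t_x(i) \neq i$. If $t_x(i) = i$, both
sides vanish because $f_i = 0$. Summing over $i$ and using
Lemma~\ref{lem:overlap}, we get
\[
  \theta(\mathcal U_{a|x}) = \tfrac14\Big([1,1]_x + [s_x,s_x]_x
  + a(1-2\eta_n)\big([1,s_x]_x + [s_x,1]_x\big)\Big).
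\]
On the other hand,
\[
  [E_{a|x},E_{a|x}]_x = \tfrac14\Big([1,1]_x + [s_x,s_x]_x + a\big([1,s_x]_x + [s_x,1]_x\big)\Big).
\]
Mixing this expression for $a$ and for $-a$, with weights $1-\eta_n$ and
$\eta_n$, gives the preceding one. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:algorithm}]
Take the least odd $n$ with $\pi^2N/(4(n+1)^2) \leq \varepsilon/2$. Then
$n = O(\sqrt{N/\varepsilon})$, and the first statement follows from
Theorem~\ref{thm:main}.

For the second, it suffices to compute $\omega_n^+$ to precision
$\varepsilon/2$. The variables of this program are $2^N$ Hermitian matrices of
size $(2n+1)^N$. The space $e^{-1}(\CC 1)$ is spanned by $[1,1]_+$ and by the
differences of those symbols $[g,h]_x$, with $g,h \in D_n$, that have the same
effect. Condition (N) says that $\Gamma(\bigotimes_k \alpha_k) = \prod_k c_k$
whenever $e(\alpha_k) = c_k1$ for all $k$. It is enough to impose this on the
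spanning set, which gives polynomially many equations with small integer
coefficients.

Let $\tau \colon \CC D \to \CC$ return the coefficient of $1$. The functional
$(\tau \circ e)^{\otimes N}$ satisfies (N), and all its matrices are identity
matrices. So, inside the affine space defined by (N), the feasible set contains
the Hilbert--Schmidt ball of radius $1$ around a known point. All feasible
entries have modulus at most $1$. Under these conditions the ellipsoid method
approximates the optimum in polynomial time \cite{gls}. \qed
\end{proof}

\section{The certificate for Guess Your Neighbour's Input}
\label{app:gyni}

\subsection{The linear relations}

\begin{proof}[of Proposition~\ref{prop:relations}]
Substitute \eqref{eq:G} into \eqref{eq:L}, and change variables to
$a = \lambda y$ and $b = \mu x$. Since $\lambda^r = a^ry^r$ and
$\mu^{r'} = b^{r'}x^{r'}$, we obtain
\[
  \mathcal L(\alpha \otimes \beta)
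  = \frac14\sum_{x,y} y^\epsilon x^\delta\,\Gamma(\alpha_x \otimes \beta_y)
  = \Gamma\Big(\frac{\alpha_+ + (-1)^\delta\alpha_-}{2} \otimes \frac{\beta_+ + (-1)^\epsilon\beta_-}{2}\Big).
\]
Call the two factors $\alpha'$ and $\beta'$. If $\alpha = \sy{0}{ii}$ and
$\beta = \sy{0}{ll}$, both factors have effect $1$, and (N) gives the value $1$.

If $\alpha$ is $\delta$-null and $\beta$ is $\epsilon$-null, both factors have
effect $0$. Let $\nu = [1,1]_+$. Then $\nu$, $\nu+\alpha'$ and $\nu+\beta'$ are
normalised, and
\[
  \alpha' \otimes \beta' = (\nu+\alpha') \otimes (\nu+\beta') - (\nu+\alpha') \otimes \nu
  - \nu \otimes (\nu+\beta') + \nu \otimes \nu .
\]
So (N) gives $\Gamma(\alpha' \otimes \beta') = 1-1-1+1 = 0$. \qed
\end{proof}

We name the symbols that occur in the certificate, and list their effects in
terms of $s = s_x$ and $s' = s_{-x}$.
\[
\begin{array}{c|ccc|ccccc}
 & \multicolumn{3}{c|}{\text{even}} & \multicolumn{5}{c}{\text{odd}} \\
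\text{name} & \sI_i & \sU & \sV & \sA & \sB & \sC & \sF & \sH \\ \hline
\text{symbol} & \sy{0}{ii} & \sy{1}{01} & \sy{0}{02} & \sy{1}{00} & \sy{0}{01} & \sy{0}{12} & \sy{1}{11} & \sy{1}{02} \\
\text{effect} & 1 & ss' & s's & s & s' & s & s'ss' & ss's
\end{array}
\]
A bar exchanges the two indices: $\overline{\sy{r}{ik}} = \sy{r}{ki}$. It
preserves the parity and reverses the word in the effect, so it preserves
$\delta$-nullity. The table shows the following.
\begin{itemize}
\item The elements $\sB-\sA$, $\bar\sB-\sA$, $\sH-\sF$, $\sU-\sV$ and
$\sU-\bar\sU$ are $0$-null.
\item The elements $\sI_i$, $\sU+\bar\sU$, $\sU+\sV$ and $\sB+\sA$ are $1$-null,
and so is $\bar\sB+\sA$.
\item The elements $\sC-\sA$ and $\sB-\bar\sB$ have effect $0$, so they are both
$0$-null and $1$-null.
\end{itemize}
For a product $X = \alpha \otimes \beta$, we write
\[
  X^\flat = \alpha \otimes \beta + \bar\alpha \otimes \bar\beta, \qquad
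  X^\sharp = X^\flat + \beta \otimes \alpha + \bar\beta \otimes \bar\alpha .
\]
The hypothesis of Proposition~\ref{prop:relations} is preserved by barring both
factors and by exchanging them. So, by the list above, $\mathcal L$ vanishes on
each of the eleven elements in Table~\ref{tab:certificate}.

By \eqref{eq:L}, a product $\sy{r}{ik} \otimes \sy{r'}{lm}$ contributes the
coefficient $\lambda^r\mu^{r'}$ in position $[il,km]$. The coefficient matrices
$Z_{\lambda\mu}$ of every element in Table~\ref{tab:certificate} have the two
symmetries
\begin{equation}
\label{eq:symmetries}
  Z_{\lambda\mu}[il,km] = Z_{\lambda\mu}[km,il] = Z_{\mu\lambda}[li,mk].
\end{equation}
The last column lists the nonzero coefficients up to these symmetries. All
positions lie in $I \times I$.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|r|l|l|}
\hline
Weight & Element & Coefficients, before weighting \\
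\hline
$-88$ & $(\sI_0 \otimes (\sB-\sA))^\sharp$ & $[00,00]\colon -2(\lambda+\mu)$;\ \ $[00,01]\colon 1$ \\ \hline
$12$ & $(\sI_1 \otimes (\sB-\sA))^\sharp$ & $[01,01]\colon -2\lambda$;\ \ $[01,11]\colon 1$ \\ \hline
$-7$ & $(\sI_0 \otimes (\sC-\sA))^\sharp$ & $[00,00]\colon -2(\lambda+\mu)$;\ \ $[01,02]\colon 1$ \\ \hline
$-1$ & $(\sI_0 \otimes (\sH-\sF))^\sharp$ & $[01,01]\colon -2\mu$;\ \ $[00,02]\colon \mu$ \\ \hline
$-4$ & $((\sU+\bar\sU) \otimes (\sB-\sA))^\sharp$ & $[00,01]\colon -2\lambda\mu$;\ \ $[00,11],[01,10]\colon \lambda+\mu$ \\ \hline
$-7$ & $((\sU+\sV) \otimes (\bar\sB-\sA))^\sharp$ & $[00,01]\colon -\lambda\mu$;\ \ $[01,10]\colon \lambda+\mu$; \\
 & & $[00,02]\colon -\lambda$;\ \ $[10,02]\colon 1$ \\ \hline
$-6$ & $((\sC-\sA) \otimes (\bar\sB+\sA))^\sharp$ & $[00,00]\colon -4\lambda\mu$;\ \ $[00,01]\colon -\lambda$; \\
 & & $[01,02]\colon \lambda$;\ \ $[11,02]\colon 1$ \\ \hline
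$51$ & $((\sB+\sA) \otimes (\bar\sB+\sA))^\flat$ & $[00,00]\colon 2\lambda\mu$;\ \ $[00,01]\colon \lambda$;\ \ $[01,10]\colon 1$ \\ \hline
$3$ & $((\sU-\sV) \otimes (\bar\sU-\bar\sV))^\flat$ & $[01,10]\colon \lambda\mu$;\ \ $[10,02]\colon -\lambda$;\ \ $[02,20]\colon 1$ \\ \hline
$11/2$ & $(\sB-\bar\sB) \otimes (\sB-\bar\sB)$ & $[00,11]\colon 1$;\ \ $[01,10]\colon -1$ \\ \hline
$-15/2$ & $(\sU-\bar\sU) \otimes (\sU-\bar\sU)$ & $[00,11]\colon \lambda\mu$;\ \ $[01,10]\colon -\lambda\mu$ \\
\hline
\end{tabular}
\medskip
\caption{Eleven elements on which $\mathcal L$ vanishes, and their weights in the certificate.}
\label{tab:certificate}
\end{table}

\subsection{The identity and its positivity}

\begin{proof}[of Proposition~\ref{prop:certificate}]
Let $Z$ be the weighted sum of the elements of Table~\ref{tab:certificate}, plus
\[
  505\,\sI_0 \otimes \sI_0 + 59\,(\sI_0 \otimes \sI_1 + \sI_1 \otimes \sI_0)
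  + 20\,\sI_1 \otimes \sI_1 + 6\,(\sI_0 \otimes \sI_2 + \sI_2 \otimes \sI_0).
\]
By Proposition~\ref{prop:relations}, $\mathcal L(Z) = 505+118+20+12 = 655$. This
is the required identity, with $Z_{\lambda\mu}$ the coefficient matrices of $Z$.
Adding up the table gives the following entries, and \eqref{eq:symmetries}
determines the others.
\[
\begin{aligned}
{}[00,00] &= 505 + 190(\lambda+\mu) + 126\lambda\mu, & [00,02] &= 7\lambda - \mu, \\
[00,01] &= -88 + 57\lambda + 15\lambda\mu, & [01,02] &= -7 - 6\lambda, \\
[00,11] &= \tfrac12\big(11 - 8(\lambda+\mu) - 15\lambda\mu\big), & [10,02] &= -7 - 3\lambda, \\
[01,10] &= \tfrac12\big(91 - 22(\lambda+\mu) + 21\lambda\mu\big), & [11,02] &= -6, \\
[01,01] &= 59 - 24\lambda + 2\mu, & [02,02] &= 6, \\
[01,11] &= 12, \qquad [11,11] = 20, & [02,20] &= 3.
\end{aligned}
\]
We order the indices as $00,01,10,11,20,02$, and we write $b_u$ for the basis
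vector of the index $u$. Recall that a real symmetric matrix is positive
definite if its trailing principal minors are all positive.

\textbf{Cases} $++$ and $--$. Let $Z'_{++}$ be $Z_{++}$ with $1000$ subtracted
from its entry $[00,00]$. The matrices $Z'_{++}$ and $Z_{--}$ are, respectively,
\[
\begin{pmatrix}
11 & -16 & -16 & -10 & 6 & 6 \\
-16 & 37 & 34 & 12 & -10 & -13 \\
-16 & 34 & 37 & 12 & -13 & -10 \\
-10 & 12 & 12 & 20 & -6 & -6 \\
6 & -10 & -13 & -6 & 6 & 3 \\
6 & -13 & -10 & -6 & 3 & 6
\end{pmatrix},
\quad
\begin{pmatrix}
251 & -130 & -130 & 6 & -6 & -6 \\
-130 & 81 & 78 & 12 & -4 & -1 \\
-130 & 78 & 81 & 12 & -1 & -4 \\
6 & 12 & 12 & 20 & -6 & -6 \\
-6 & -4 & -1 & -6 & 6 & 3 \\
-6 & -1 & -4 & -6 & 3 & 6
\end{pmatrix}.
\]
Both commute with the exchange $b_{il} \leftrightarrow b_{li}$, so we can treat
its two eigenspaces separately. On the vectors $b_{10}-b_{01}$ and
$b_{20}-b_{02}$, the two forms are
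\[
\begin{pmatrix} 6 & -6 \\ -6 & 6 \end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix} 6 & 6 \\ 6 & 6 \end{pmatrix},
\]
which are positive semidefinite. On the vectors $b_{00}$, $b_{01}+b_{10}$,
$b_{11}$ and $b_{20}+b_{02}$, they are
\[
\begin{pmatrix}
11 & -32 & -10 & 12 \\
-32 & 142 & 24 & -46 \\
-10 & 24 & 20 & -12 \\
12 & -46 & -12 & 18
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
251 & -260 & 6 & -12 \\
-260 & 318 & 24 & -10 \\
6 & 24 & 20 & -12 \\
-12 & -10 & -12 & 18
\end{pmatrix}.
\]
The trailing principal minors of the first are $18$, $216$, $4480$ and $10656$.
Those of the second are $18$, $216$, $62080$ and $35744$. Hence $Z'_{++}$ and
$Z_{--}$ are positive semidefinite, and so is $Z_{++}$.

\textbf{Cases} $+-$ and $-+$. We have
\[
Z_{+-} =
\begin{pmatrix}
379 & -46 & -160 & 13 & -8 & 8 \\
-46 & 33 & 35 & 12 & -4 & -13 \\
-160 & 35 & 85 & 12 & -1 & -10 \\
13 & 12 & 12 & 20 & -6 & -6 \\
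-8 & -4 & -1 & -6 & 6 & 3 \\
8 & -13 & -10 & -6 & 3 & 6
\end{pmatrix}.
\]
Its trailing principal minors are $6$, $27$, $324$, $20400$, $31356$ and
$144273$, so it is positive definite. By \eqref{eq:symmetries}, the matrix
$Z_{-+}$ is obtained from it by a permutation of the indices. \qed
\end{proof}

\end{document}
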